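\documentclass[a4paper]{amsart}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\WOEP}{\mathsf{WOEP}}
\newcommand{\WOFP}{\mathsf{WOFP}}
\newcommand{\WOIP}{\mathsf{WOIP}}
\newcommand{\IWOIP}{\mathsf{IWOIP}}
\newcommand{\DWOIP}{\mathsf{DWOIP}}
\newcommand{\TOIP}{\mathsf{TOIP}}
\newcommand{\Inc}[1]{#1^{\mathsf{Inc}}}
\newcommand{\Dec}[1]{#1^{\mathsf{Dec}}}
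\newcommand{\id}[1]{#1^{\mathsf{id}}}
\newcommand{\dd}[1]{#1^{\mathsf{dd}}}
\newcommand{\maxle}{\operatorname{maxle}}
\newcommand{\minle}{\operatorname{minle}}
\newcommand{\bt}{\mathrm{bt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\WO}{\textup{(WO)}}
\newcommand{\WOp}{\textup{(WO$^+$)}}
\newcommand{\WOm}{\textup{(WO$^-$)}}
\newcommand{\TO}{\textup{(TO)}}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\emph{#1}}

\title{Interior operators and the Hopf algebra of integer binary relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of V.~Pilaud and V.~Pons on the Hopf algebra of integer
binary relations and on its specializations to permutations, ordered partitions, binary trees,
Schr\"oder trees, weak order intervals and Tamari intervals. Each deletion map in their work
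keeps the largest subrelation that obeys a local rule. One lemma on such largest subrelations
yields all their subalgebras, without any analysis of the fibers.
\end{abstract}

\maketitle
\tableofcontents

Fix a field~$\K$, and let~$\K\Rel$ be the vector space with one basis element~$\F_R$ for each
binary relation~$R$ on~$[n] = \{1,\dots,n\}$, $n \ge 0$, the diagonal being ignored.
V.~Pilaud and V.~Pons~\cite{PP} equip it with the operations
\begin{equation}
\label{eq:operations}
\F_R \cdot \F_S = \sum_{T' = R,\; T'' = S} \F_T
\qquad\text{and}\qquad
\Delta(\F_T) = \sum_{(X,Y) \text{ total cut of } T} \F_{T_X} \otimes \F_{T_Y}.
\end{equation}
In the product, $R$ and~$S$ have sizes~$m$ and~$n$, the relation~$T$ has size~$m+n$, and~$T'$
and~$T''$ are the relations that it induces on its first~$m$ and last~$n$ elements. In the
coproduct, a \defn{total cut} is a partition~$X \sqcup Y$ of the ground set such that~$T$
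contains all of~$X \times Y$ and nothing of~$Y \times X$. The next statement gathers the main
results of~\cite{PP}. The families of posets and the maps that it mentions are defined in
Sections~\ref{sec:posets} and~\ref{sec:WO}.

\begin{theorem}[\cite{PP}]
\label{thm:main}
The following assertions hold.
\begin{enumerate}[(i)]
\item The operations~\eqref{eq:operations} make~$\K\Rel$ a graded connected Hopf algebra.
\item Let~$\cC$ be the family~$\Pos$ of all posets, or one of~$\IWOIP$, $\DWOIP$, $\WOIP$,
$\WOFP$, $\WOEP$. The elements~$\F_R$ with~$R \notin \cC$ span a Hopf ideal, with quotient
denoted~$\K\cC$. The quotient~$\K\WOEP$ is the Malvenuto--Reutenauer algebra, $\K\WOFP$ is
Chapoton's algebra on ordered partitions, and~$\K\WOIP$ is a Hopf algebra on weak order
intervals.
\item For~$\cC = \IWOIP$, $\DWOIP$ or~$\WOIP$, the sums over the fibers of the
deletion~$\Pos \to \cC$ span a Hopf subalgebra of~$\K\Pos$ isomorphic to~$\K\cC$. The same is
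true for~$\cC = \WOEP$ and each of the two projections~$\Pos \to \WOEP$.
\item The sums over the fibers of the $\TOIP$ deletion span Hopf subalgebras of~$\K\WOEP$,
$\K\WOFP$ and~$\K\WOIP$. They are respectively the Loday--Ronco algebra, Chapoton's algebra on
Schr\"oder trees, and a Hopf algebra on Tamari intervals.
\item In all these algebras, a product of two basis elements is the sum over an interval of the
weak order. The algebras~$\K\Rel$ and~$\K\Pos$ are free.
\end{enumerate}
\end{theorem}

Most of the work in~\cite{PP} goes into~(iii) and~(iv), where one determines how the fibers of
each map meet shuffles and total cuts. This is done three times: with two lemmas for the weak
order deletions~\cite[Sect.~3.4.1]{PP}, with three more lemmas for the projections to total
orders~\cite[Sect.~3.4.2]{PP}, and by a separate argument for the $\TOIP$
deletion~\cite[Sect.~4.4]{PP}.

Here we work in the graded dual, whose product is a sum of ordinal sums~$R \oplus S$. All the
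fibers in question turn out to be those of a map~$\varphi$ which sends a relation to its largest
subrelation obeying some rule. Maximality alone gives
\[
\varphi(R \oplus S) \subseteq \varphi(R) \oplus \varphi(S) \subseteq R \oplus S,
\]
and applying~$\varphi$ once more shows that~$\varphi$ is compatible with the dual product.
This is the main point of Lemma~\ref{lem:interior}, which replaces the three arguments above.
Each algebra of Theorem~\ref{thm:main} is then given by a family and a rule, as in
Table~\ref{table}.

\begin{table}[t]
\begin{tabular}{c|c|c|c}
basis & family & rule & Hopf algebra \\
\hline
permutations & $\WOEP$ & none & Malvenuto--Reutenauer~\cite{MR} \\
permutations & $\Pos$ & increasing and~\WOp & Malvenuto--Reutenauer~\cite{MR} \\
ordered partitions & $\WOFP$ & none & Chapoton~\cite{Cha} \\
weak order intervals & $\WOIP$ & none & Pilaud--Pons~\cite{PP} \\
weak order intervals & $\Pos$ & \WO & Pilaud--Pons~\cite{PP} \\
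binary trees & $\WOEP$ & \TO & Loday--Ronco~\cite{LR} \\
Schr\"oder trees & $\WOFP$ & \TO & Chapoton~\cite{Cha} \\
Tamari intervals & $\WOIP$ & \TO & Pilaud--Pons~\cite{PP}
\end{tabular}
\medskip
\caption{The main instances of Proposition~\ref{prop:sub}. The rules are stated in
Section~\ref{sec:posets}.}
\label{table}
\end{table}

The contribution of this note is Lemma~\ref{lem:interior} and its uniform use; the surrounding
ideas are known. Building a Hopf algebra from the restriction and gluing of labeled structures
follows the pattern of the Fock functors of M.~Aguiar and S.~Mahajan~\cite{AM}, and
G.~Fl{\o}ystad~\cite{Flo} treats quotients by avoidance in a related general setting. Obtaining
a subalgebra from an equivalence that respects interval restrictions and the dual product is the
method of the good monoids of F.~Hivert and J.~Nzeutchap, as developed by
J.-B.~Priez~\cite{Pri}; see also N.~Reading~\cite{Rea}. The local rules come
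from~\cite{BW91, CP}, and the deletions from~\cite{CPP}. We reprove the facts that we need about
them. Besides basic facts on graded Hopf algebras and the standard descriptions of the classical
algebras, we quote only that the Tamari order is a quotient of the weak order, and this only
serves to name a basis.

\section{Integer binary relations}
\label{sec:relations}

A \defn{relation} on a finite set~$V$ of integers is a set of ordered pairs of distinct elements
of~$V$. Its \defn{size} is~$|V|$. (The relations of~\cite{PP} are reflexive; we erase their
diagonal.) When it is used as an index or as a basis vector, a relation is identified with its
copy on~$[|V|]$ under the increasing bijection. All our families of relations are invariant
under increasing bijections.

The \defn{restriction} of~$R$ to~$X \subseteq V$ is the relation~$R_X = R \cap X^2$ on~$X$. The
\defn{ordinal sum} of relations~$R$ and~$S$ on disjoint sets~$X$ and~$Y$ is the
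relation~$R \oplus S = R \cup S \cup (X \times Y)$ on~$X \sqcup Y$. Thus~$(X,Y)$ is a total cut
of~$T$ exactly when~$T = T_X \oplus T_Y$. The ordinal sum is associative, and
\begin{equation}
\label{eq:restriction}
(R \oplus S)_I = R_{I \cap X} \oplus S_{I \cap Y}
\qquad\text{for all } I \subseteq X \sqcup Y.
\end{equation}

\subsection{Hopf algebra}

Let~$\K\Rel^*$ be the graded vector space whose basis is the set of relations on~$[n]$,
$n \ge 0$. Take~$R$ and~$S$ of sizes~$m$ and~$n$, and a word~$\omega$ with~$m$
letters~$\mathsf{r}$ and~$n$ letters~$\mathsf{s}$. Let~$R \oplus_\omega S$ be the ordinal sum of
the copy of~$R$ on the positions of the~$\mathsf{r}$'s and the copy of~$S$ on the positions of
the~$\mathsf{s}$'s. With~$T$ of size~$p$, define
\[
R \star S = \sum_\omega R \oplus_\omega S
\qquad\text{and}\qquad
\delta(T) = \sum_{k=0}^{p} T_{[k]} \otimes T_{[p] \ssm [k]}.
\]
If~$(\F_R)$ denotes the dual basis, the transposes of~$\delta$ and~$\star$ are the
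operations~\eqref{eq:operations}. Since the homogeneous components have finite dimension,
Theorem~\ref{thm:main}\,(i) is equivalent to the following statement.

\begin{proposition}
\label{prop:hopf}
$(\K\Rel^*, \star, \delta)$ is a graded connected Hopf algebra.
\end{proposition}

\begin{proof}
Both bracketings of~$R \star S \star T$ sum~$R \oplus S \oplus T$ over all distributions of the
positions among the three factors. Both iterates of~$\delta$ sum over all cuttings into three
consecutive intervals. The unit is the relation of size~$0$, and the counit is its coefficient.

A factorization~$\omega = \omega_1\omega_2$ cuts~$R$ into an initial part~$R_1$, with one element
for each~$\mathsf{r}$ of~$\omega_1$, and a final part~$R_2$. It cuts~$S$ in the same way.
By~\eqref{eq:restriction},
\[
\delta(R \oplus_\omega S)
= \sum_{\omega = \omega_1\omega_2} (R_1 \oplus_{\omega_1} S_1) \otimes (R_2 \oplus_{\omega_2} S_2).
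\]
When we sum over~$\omega$, the cuts of~$R$ and~$S$ become arbitrary, and so do the
words~$\omega_1$ and~$\omega_2$ with the corresponding numbers of letters.
Hence~$\delta(R \star S) = \delta(R) \star \delta(S)$. Finally, every graded connected bialgebra
has an antipode.
\end{proof}

\subsection{Quotient algebras}

\begin{definition}
A nonempty family of relations is \defn{stable} if it is closed under restrictions and ordinal
sums.
\end{definition}

\begin{proposition}
\label{prop:quotient}
If~$\cC$ is stable, the~$\F_R$ with~$R \notin \cC$ span a Hopf ideal of~$\K\Rel$. The
quotient~$\K\cC$ has basis~$(\F_R)_{R \in \cC}$. If~$\cD \subseteq \cC$ is also stable, the
projection~$\K\cC \to \K\cD$ is a Hopf morphism.
\end{proposition}

\begin{proof}
The span~$\K\cC^*$ of~$\cC$ is closed under~$\star$ and~$\delta$, so it is a Hopf subalgebra
of~$\K\Rel^*$. Transpose the inclusions~$\K\cD^* \subseteq \K\cC^* \subseteq \K\Rel^*$.
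\end{proof}

\subsection{Subalgebras}

An \defn{interval} of~$V$ is a subset~$I$ that contains every element of~$V$ lying between two
elements of~$I$.

\begin{definition}
\label{def:local}
A family~$\cL$ of relations is \defn{local} if
\begin{enumerate}[(a)]
\item it is closed under restrictions,
\item on each ground set, it contains the empty relation and is closed under unions,
\item a relation of~$\cL$ on an interval of~$V$ is still in~$\cL$ when regarded as a relation
on~$V$.
\end{enumerate}
By~(b), any relation~$R$ has a largest subrelation in~$\cL$ on the same ground set. We call it
the \defn{interior} of~$R$ and denote it by~$\varphi(R)$.
\end{definition}

The map~$\varphi$ preserves inclusions, is idempotent, and commutes with increasing bijections.

\begin{lemma}
\label{lem:interior}
The interior of a local family satisfies
\begin{enumerate}[(i)]
\item $\varphi(T)_X \subseteq \varphi(T_X)$ for every subset~$X$, with equality if~$X$ is an
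interval,
\item $\varphi(R \oplus S) = \varphi\big(\varphi(R) \oplus \varphi(S)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(a), $\varphi(T)_X$ is a subrelation of~$T_X$ in~$\cL$, so it is contained in~$\varphi(T_X)$.
If~$X$ is an interval, then by~(c), $\varphi(T_X)$ is a subrelation of~$T$ in~$\cL$, so it is
contained in~$\varphi(T)$. This proves~(i).

Applying~(i) to~$T = R \oplus S$ and to the ground sets of~$R$ and~$S$
gives~$\varphi(R \oplus S) \subseteq \varphi(R) \oplus \varphi(S) \subseteq R \oplus S$. Now
apply~$\varphi$ to the three terms: the outer two become equal, which proves~(ii).
\end{proof}

\begin{proposition}
\label{prop:sub}
Let~$\cC$ be stable and let~$\varphi$ be the interior of a local family. The fiber sums
\[
\G_Q = \sum_{R \in \cC,\; \varphi(R) = Q} \F_R
\qquad\text{for } Q \in \varphi(\cC)
\]
form a basis of a Hopf subalgebra of~$\K\cC$. With all indices in~$\varphi(\cC)$, we have
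\begin{equation}
\label{eq:fiberSums}
\G_R \cdot \G_S = \sum_{T' = R,\; T'' = S} \G_T
\qquad\text{and}\qquad
\Delta(\G_T) = \sum_{\substack{R,\, S,\, \omega \\ \varphi(R \oplus_\omega S) = T}} \G_R \otimes \G_S.
\end{equation}
If a stable family~$\cD \subseteq \cC$ meets each of these fibers exactly once, then the
projection~$\K\cC \to \K\cD$ maps this subalgebra isomorphically onto~$\K\cD$.
\end{proposition}

\begin{proof}
Extend~$\varphi$ linearly. Lemma~\ref{lem:interior} gives
\[
\delta(\varphi(x)) = (\varphi \otimes \varphi)(\delta(x))
\qquad\text{and}\qquad
\varphi(x \star y) = \varphi\big(\varphi(x) \star \varphi(y)\big).
\]
So the span~$A$ of~$\varphi(\cC)$ is closed under the coproduct~$\delta$ and the
product~$(x,y) \mapsto \varphi(x \star y)$, and the surjection~$\varphi : \K\cC^* \to A$ respects
both operations. Hence~$A$ is a Hopf algebra and~$\varphi$ is a Hopf morphism. Its transpose is
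an injective Hopf morphism which sends the dual basis to the~$\G_Q$, and~\eqref{eq:fiberSums} is
the transpose of the operations of~$A$. For the last claim, the projection is a Hopf morphism
which sends the~$\G_Q$ bijectively to the basis of~$\K\cD$.
\end{proof}

\subsection{Weak order and multiplicative bases}

Let~$\Inc{R}$ and~$\Dec{R}$ be the sets of pairs~$(u,w) \in R$ with~$u < w$ and with~$u > w$.
The \defn{weak order} of~\cite{CPP} is defined by~$R \wole S$ if~$\Inc{R} \supseteq \Inc{S}$
and~$\Dec{R} \subseteq \Dec{S}$. Placing~$R$ on the first~$m$ and~$S$ on the last~$n$ elements
of~$[m+n]$, write~$R \backslash S = R \oplus S$ and~$R / S = S \oplus R$. Between the two blocks,
$R \backslash S$ has all the increasing pairs and no decreasing pair, while~$R / S$ has the
opposite. Therefore
\begin{equation}
\label{eq:bounds}
R \backslash S \wole T \iff (R \wole T' \text{ and } S \wole T''),
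\qquad
T \wole R / S \iff (T' \wole R \text{ and } T'' \wole S).
\end{equation}

\begin{proposition}
\label{prop:interval}
In Proposition~\ref{prop:sub}, assume that~$\varphi$ preserves~$\wole$. Then~$\G_R \cdot \G_S$ is
the sum of the~$\G_T$ over the interval~$[\varphi(R \backslash S), \varphi(R / S)]$ of the weak
order on~$\varphi(\cC)$. In particular, taking~$\varphi$ to be the identity, the
product~$\F_R \cdot \F_S$ in~$\K\cC$ is the sum over the interval~$[R \backslash S, R / S]$
of~$\cC$.
\end{proposition}

\begin{proof}
The endpoints lie in~$\varphi(\cC)$ by Lemma~\ref{lem:interior}\,(ii). Note that~$\varphi$
fixes~$R$, $S$ and~$T$. If~$T' = R$ and~$T'' = S$, then~$R \backslash S \wole T \wole R / S$
by~\eqref{eq:bounds}, so~$\varphi(R \backslash S) \wole T \wole \varphi(R / S)$. Conversely, by
Lemma~\ref{lem:interior}\,(i), these last inequalities restrict on the two blocks
to~$R \wole T' \wole R$ and~$S \wole T'' \wole S$.
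\end{proof}

\begin{proposition}
\label{prop:free}
For a stable family~$\cC$, the elements~$\E^R = \sum_{R \wole T} \F_T$
and~$\HH^R = \sum_{T \wole R} \F_T$, with~$R, T \in \cC$, form two bases of~$\K\cC$ such
that~$\E^R \cdot \E^S = \E^{R \backslash S}$ and~$\HH^R \cdot \HH^S = \HH^{R / S}$. The
algebra~$\K\cC$ is freely generated by the~$\E^R$ with~$R$ indecomposable for~$\backslash$, and
also by the~$\HH^R$ with~$R$ indecomposable for~$/$.
\end{proposition}

\begin{proof}
These are bases by triangularity, and the product formulas restate~\eqref{eq:bounds}. For~$T$
on~$[p]$, call~$0 < k < p$ a cut point if~$([k], [p] \ssm [k])$ is a total cut. The
factorizations of~$T$ for~$\backslash$ into factors of positive size correspond to the sets of
cut points. The cut points of a factor are those of~$T$ that lie inside it. So exactly one
factorization has indecomposable factors, namely the one using all cut points. These factors are
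restrictions of~$T$, hence lie in~$\cC$ if~$T$ does. The argument for~$/$ is symmetric.
\end{proof}

\section{Integer posets}
\label{sec:posets}

As the diagonal is erased, a \defn{poset} is just a transitive relation. The family~$\Pos$ of
posets is stable. Consider the following rules on a relation~$R$, imposed for all~$u, v, w$ in
its ground set such that~$v$ lies strictly between~$u$ and~$w$ as an integer:
\begin{align*}
\WO \qquad & (u,w) \in R \implies (u,v) \in R \text{ or } (v,w) \in R, \\
\TO \qquad & (u,w) \in R \implies (v,w) \in R.
\end{align*}
Let~\WOp{} and~\WOm{} be the rule~\WO{} imposed only for~$u < w$, and only for~$u > w$. The
families~$\IWOIP$, $\DWOIP$ and~$\WOIP$ consist of the posets that obey~\WOp, \WOm{} and~\WO{}
respectively. The corresponding \defn{deletions} of~\cite{CPP, PP} are as follows.
\begin{itemize}
\item The \defn{$\IWOIP$ deletion}~$\id{R}$ removes~$(u,w)$ when there is a
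sequence~$u = v_0 < \dots < v_k = w$ with no pair~$(v_i, v_{i+1})$ in~$R$.
\item The \defn{$\DWOIP$ deletion}~$\dd{R}$ does the same with
sequences~$u = v_0 > \dots > v_k = w$.
\item The \defn{$\WOIP$ deletion} is the composite of these two.
\item The \defn{$\TOIP$ deletion}~$\tau(R)$ removes~$(u,w)$ when~$(v,w) \notin R$ for some~$v$
strictly between~$u$ and~$w$.
\end{itemize}

\begin{lemma}
\label{lem:deletions}
The rules~\WOp, \WOm, \WO{} and~\TO{} define local families, whose interiors are these four
deletions.
\end{lemma}

\begin{proof}
A rule on all triples passes to restrictions. It holds for the empty relation, and it passes to
unions since it has a single premise and its conclusion only requires pairs to be present.
Condition~(c) holds since an interval that contains~$u$ and~$w$ contains~$v$.

Rule~\WOp{} says that the set of increasing pairs missing from~$R$ is transitive. The interior
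thus replaces this set by its transitive closure, which gives~$\id{R}$. The case of~\WOm{} is
symmetric. These two rules involve disjoint sets of pairs, which settles~\WO.
Finally, $\tau(R)$ obeys~\TO, and it contains every subrelation of~$R$ that obeys~\TO.
\end{proof}

\begin{lemma}
\label{lem:posets}
The families~$\IWOIP$, $\DWOIP$ and~$\WOIP$ are stable, and their deletions are retractions
of~$\Pos$ onto them.
\end{lemma}

\begin{proof}
It suffices to treat~$\IWOIP$, since~$\DWOIP$ is symmetric and~$\WOIP$ combines the two. We know
that it is closed under restrictions. Let~$R, S \in \IWOIP$ have ground sets~$X, Y$, and
let~$u < v < w$ with~$(u,w) \in R \oplus S$. If~$u, v, w$ lie in the same part, the rule for~$R$
or~$S$ applies. Otherwise, as~$(u,w) \notin Y \times X$, one of~$(u,v)$ and~$(v,w)$ lies
in~$X \times Y$. So~$R \oplus S \in \IWOIP$.

It remains to see that~$Q = \id{P}$ is transitive for~$P \in \Pos$. Its transitive
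closure~$\overline{Q}$ is contained in~$P$, so by maximality it is enough to show
that~$\overline{Q}$ obeys~\WOp. Let~$u < v < w$ and take a path from~$u$ to~$w$ in~$Q$. Either it
visits~$v$, or it has a step~$(x,y)$ with~$x < v < y$, in which case~$(x,v)$ or~$(v,y)$ is
in~$Q$. In both cases, $(u,v)$ or~$(v,w)$ is in~$\overline{Q}$.
\end{proof}

\section{Permutations, ordered partitions, and weak order intervals}
\label{sec:WO}

\subsection{Elements, faces and intervals}

An ordered partition~$\pi = B_1 | \cdots | B_k$ is encoded by the ordinal sum~$P_\pi$ of the
empty relations on~$B_1, \dots, B_k$. These posets form the family~$\WOFP$. Permutations are the
ordered partitions into singletons, and they give the family~$\WOEP$ of total orders. A total
order obeys~\WO, and it is determined by its increasing part, as well as by its decreasing part.
The latter records the inversions of the permutation, so~$\wole$ induces the classical weak order
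on~$\WOEP$.

For~$Q \in \IWOIP$, let
\[
\maxle(Q) = \Inc{Q} \cup \{(c,a) \mid a < c,\ (a,c) \notin Q\}.
\]
This is a tournament containing~$Q$. For~$a < b < c$, the cycle~$a \to b \to c \to a$ is excluded
by the transitivity of~$Q$, and the cycle~$a \to c \to b \to a$ by~\WOp. So~$\maxle(Q)$ is a
total order. Symmetrically, any~$Q \in \DWOIP$ is contained in a total order~$\minle(Q)$ with
decreasing part~$\Dec{Q}$. The \defn{two projections}~$\Pos \to \WOEP$ of~\cite{PP}
are~$P \mapsto \maxle(\id{P})$ and~$P \mapsto \minle(\dd{P})$.

\begin{lemma}[\cite{BW91}]
\label{lem:intervals}
The map~$[L, M] \mapsto \Dec{L} \cup \Inc{M}$ is a bijection from the intervals of the weak order
on~$\WOEP$ to~$\WOIP$.
\end{lemma}

\begin{proof}
For~$L \wole M$, the relation~$\Dec{L} \cup \Inc{M} = L \cap M$ is a poset. It obeys~\WO{}
since~$L$ and~$M$ do, and it determines~$L$ and~$M$. Conversely, for~$Q \in \WOIP$,
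take~$L = \minle(Q)$ and~$M = \maxle(Q)$. Then~$Q = \Dec{L} \cup \Inc{M}$, and~$L \wole M$ since
both contain~$Q$.
\end{proof}

\subsection{Quotient algebras}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Restricting~$P_\pi$ amounts to erasing values from~$\pi$ and dropping the empty blocks, while the
ordinal sum amounts to concatenation. So~$\WOEP$ and~$\WOFP$ are stable. By
Lemma~\ref{lem:posets}, all the families
\[
\WOEP \subseteq \WOFP \subseteq \WOIP \subseteq \IWOIP,\ \DWOIP \subseteq \Pos
\]
are thus stable, and Proposition~\ref{prop:quotient} applies to them and to these inclusions.

In~$\K\WOFP$, formulas~\eqref{eq:operations} now read as follows. The product sums over the
ordered partitions which induce the two factors on their small and large values. The coproduct
cuts the sequence of blocks in two and standardizes both pieces. These are the operations of
Chapoton's algebra~\cite{Cha}, in the conventions of~\cite{PP}. In~$\K\WOEP$, they are the shifted
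shuffle and the standardized deconcatenation, which define the Malvenuto--Reutenauer
algebra~\cite{MR}. The basis of~$\K\WOIP$ is identified by Lemma~\ref{lem:intervals}.
\end{proof}

\subsection{Subalgebras}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
We apply Proposition~\ref{prop:sub} to the stable family~$\Pos$. By Lemmas~\ref{lem:deletions}
and~\ref{lem:posets}, each of the three deletions is an interior and a retraction onto a stable
family~$\cD$. Thus~$\cD$ meets each fiber exactly once, and we are done.

For the first projection, consider the relations that have only increasing pairs and obey~\WOp.
They form a local family, with interior~$\varphi(P) = \Inc{(\id{P})}$. For a poset~$P$, this is
the increasing part of the total order~$\maxle(\id{P})$, so~$\varphi$ and the projection have the
same fibers in~$\Pos$. The projection fixes total orders, so~$\cD = \WOEP$ meets each fiber
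exactly once. The second projection is symmetric.
\end{proof}

\section{Binary trees, Schr\"oder trees, and Tamari intervals}
\label{sec:TO}

\subsection{Elements, faces and intervals}

A \defn{Schr\"oder tree}~$t$ on~$V$ is empty if~$V$ is. Otherwise, it consists of a nonempty
root~$B = \{b_1 < \dots < b_k\} \subseteq V$ and of Schr\"oder trees~$t_0, \dots, t_k$ on the
possibly empty gaps~$V_0, \dots, V_k$ into which~$B$ cuts~$V$. It is a \defn{binary tree} if all
its nodes are singletons. It is encoded by
\[
P_t = \bigcup_{i=0}^k P_{t_i} \;\cup\; \bigcup_{i=1}^k (V_{i-1} \cup V_i) \times \{b_i\}.
\]
One recovers~$t$ from~$P_t$ by induction, since~$B$ is the set of maximal elements. For a binary
tree, $\Inc{P_t}$ is enough: the root is the largest~$w$ such that~$(u,w) \in P_t$ for
all~$u < w$. Symmetrically, $\Dec{P_t}$ is enough.

The \defn{insertion}~$\st(\pi)$ of an ordered partition~$\pi$ has the last block of~$\pi$ as its
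root, and the insertions of the restrictions of~$\pi$ to the gaps as its subtrees. Every tree is
the insertion of the list of its nodes in postorder. On permutations, $\st$ is the binary search
tree insertion~$\bt$. The Loday--Ronco algebra~\cite{LR, HNT} and Chapoton's algebra on
Schr\"oder trees~\cite{Cha} are the spans of the fiber sums of~$\bt$ and of~$\st$ in the algebras
on permutations and on ordered partitions. The \defn{Tamari order} is the quotient of the weak
order by~$\bt$~\cite{BW97, Rea}: we have~$s \le t$ if and only if~$s = \bt(\sigma)$
and~$t = \bt(\rho)$ for some permutations~$\sigma \wole \rho$.

\begin{lemma}[\cite{CPP}]
\label{lem:insertion}
For any ordered partition~$\pi$, we have~$\tau(P_\pi) = P_{\st(\pi)}$.
\end{lemma}

\begin{proof}
Let~$B = \{b_1 < \dots < b_k\}$ be the last block of~$\pi$, with gaps~$V_0, \dots, V_k$. We
have~$(u, b_i) \in P_\pi$ exactly when~$u \notin B$. So~$(u, b_i) \in \tau(P_\pi)$ exactly
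when~$u \in V_{i-1} \cup V_i$. If~$w \in V_i$, no pair~$(b,w)$ with~$b \in B$ is in~$P_\pi$,
so~$(u,w) \in \tau(P_\pi)$ forces~$u \in V_i$. On the interval~$V_i$, we conclude by
Lemma~\ref{lem:interior}\,(i) and induction.
\end{proof}

\subsection{Subalgebras}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iv)]
As~$\tau$ is an interior, Proposition~\ref{prop:sub} gives the three Hopf subalgebras, and we only
have to recognize them. By Lemma~\ref{lem:insertion}, the fibers of~$\tau$ on~$\WOEP$ and~$\WOFP$
are those of~$\bt$ and~$\st$. This identifies the first two. For the third, $\tau$ acts separately
on increasing and decreasing pairs, so that for permutations~$\sigma \wole \rho$,
\[
\tau\big(\Dec{P_\sigma} \cup \Inc{P_\rho}\big) = \Dec{P_{\bt(\sigma)}} \cup \Inc{P_{\bt(\rho)}}.
\]
By Lemma~\ref{lem:intervals}, $\tau(\WOIP)$ therefore consists of the
relations~$\Dec{P_s} \cup \Inc{P_t}$ with~$s \le t$. These are the Tamari interval posets
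of~\cite{CP}, and each of them determines its interval~$[s,t]$, as noted above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(v)]
Proposition~\ref{prop:interval} applies to~$\K\Rel$ and to the quotients in~(ii), hence also to
the isomorphic subalgebras in~(iii). It applies to those in~(iv) as well: $\tau$ preserves
inclusions and acts separately on increasing and decreasing pairs, so it preserves~$\wole$.
Freeness is Proposition~\ref{prop:free}.
\end{proof}

\begin{example}
Let~$T = \{(1,2), (3,2)\}$ on~$[3]$. Its fiber in~$\WOIP$ consists of~$T$, $P_{1|3|2}$
and~$P_{3|1|2}$. Write~$\G_\pi$ for~$\G_{P_\pi}$ when~$\pi$ has size~$1$ or~$2$. In the algebra on
Tamari intervals, formula~\eqref{eq:fiberSums} gives
\[
\Delta(\G_T) = 1 \otimes \G_T + \G_1 \otimes (\G_{1|2} + \G_{2|1})
+ (\G_{1|2} + \G_{2|1} + \G_{12}) \otimes \G_1 + \G_T \otimes 1.
\]
\end{example}

\begin{remark}
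In~\cite[Sect.~4.4]{PP}, the products in the three Tamari algebras are described with the
bounds~$R \backslash S$ and~$R / S$. These bounds select the right terms, but they need not
obey~\TO. For instance, $P_1 \backslash P_{2|1} = P_{1|3|2}$ contains~$(1,3)$ but not~$(2,3)$.
The endpoints inside the Tamari families are~$\tau(R \backslash S)$ and~$\tau(R / S)$, as in
Proposition~\ref{prop:interval}.
\end{remark}

\begin{thebibliography}{HNT05}

\bibitem[AM10]{AM}
M.~Aguiar and S.~Mahajan.
\emph{Monoidal functors, species and Hopf algebras}.
CRM Monograph Series~29, American Mathematical Society, 2010.

\bibitem[BW91]{BW91}
A.~Bj\"orner and M.~Wachs.
Permutation statistics and linear extensions of posets.
\emph{J. Combin. Theory Ser.~A}, 58:85--114, 1991.

\bibitem[BW97]{BW97}
A.~Bj\"orner and M.~Wachs.
Shellable nonpure complexes and posets.~II.
\emph{Trans. Amer. Math. Soc.}, 349:3945--3975, 1997.

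\bibitem[Cha00]{Cha}
F.~Chapoton.
Alg\`ebres de Hopf des permutah\`edres, associah\`edres et hypercubes.
\emph{Adv. Math.}, 150:264--275, 2000.

\bibitem[CP15]{CP}
G.~Ch\^atel and V.~Pons.
Counting smaller elements in the Tamari and $m$-Tamari lattices.
\emph{J. Combin. Theory Ser.~A}, 134:58--97, 2015.

\bibitem[CPP19]{CPP}
G.~Ch\^atel, V.~Pilaud, and V.~Pons.
The weak order on integer posets.
\emph{Algebr. Comb.}, 2:1--48, 2019.

\bibitem[Fl{\o}23]{Flo}
G.~Fl{\o}ystad.
Combinatorial Hopf algebras from restriction species with preorder cuts.
arXiv:2301.06479, 2023.

\bibitem[HNT05]{HNT}
F.~Hivert, J.-C.~Novelli, and J.-Y.~Thibon.
The algebra of binary search trees.
\emph{Theoret. Comput. Sci.}, 339:129--165, 2005.

\bibitem[LR98]{LR}
J.-L.~Loday and M.~Ronco.
Hopf algebra of the planar binary trees.
\emph{Adv. Math.}, 139:293--309, 1998.

\bibitem[MR95]{MR}
C.~Malvenuto and C.~Reutenauer.
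Duality between quasi-symmetric functions and the Solomon descent algebra.
\emph{J. Algebra}, 177:967--982, 1995.

\bibitem[PP20]{PP}
V.~Pilaud and V.~Pons.
The Hopf algebra of integer binary relations.
In \emph{Algebraic Combinatorics, Resurgence, Moulds and Applications (CARMA)}, vol.~1,
European Mathematical Society, 2020.
Section numbers refer to arXiv:1807.03277.

\bibitem[Pri13]{Pri}
J.-B.~Priez.
A lattice of combinatorial Hopf algebras, application to binary trees with multiplicities.
arXiv:1303.5538, 2013.

\bibitem[Rea05]{Rea}
N.~Reading.
Lattice congruences, fans and Hopf algebras.
\emph{J. Combin. Theory Ser.~A}, 110:237--273, 2005.

\end{thebibliography}

\end{document}
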